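\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Or}{\mathbf O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Non-existence of small breathers on generic necklace graphs]{Non-existence of small breather solutions for the cubic Klein-Gordon equation on generic necklace graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cubic Klein-Gordon equation on the periodic necklace graph has no small-amplitude breather solutions of pulse form if the edge lengths belong to an open and dense set. Hence the known breather bifurcation on this graph does not persist under perturbations of the lengths, as predicted by Maier. The main difficulty is that the obstruction is exponentially small in the amplitude, while infinitely many harmonics resonate with the spectrum. We detect it by analytic continuation of the Bloch transform, at a high harmonic close to a band edge.
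\end{abstract}
\maketitle

\section{Introduction}

Wave equations on periodic metric graphs are tractable models for branched structures. A basic example is the necklace graph, a chain of rings joined by links, which arises in the spectral theory of zigzag nanotubes \cite{KL}. Pelinovsky and Schneider \cite{PS} found small standing waves of the nonlinear Schr\"odinger equation on this graph. Maier \cite{M} constructed small breathers, i.e.\ real-valued, time-periodic, spatially localized solutions, of the cubic Klein-Gordon equation. Large ones were obtained by Maier, Reichel and Schneider \cite{MRS}.

These constructions, like those for periodic coefficients on the line \cite{BCLS,HR,HOR}, place all higher odd harmonics in spectral gaps. This requires a tuning of the parameters, and \cite[Section 6]{M} ends with the prediction that breathers do not survive a perturbation of the lengths. The loss of the gap condition does not prove this. The higher harmonics of the sine-Gordon breather lie in the continuous spectrum, and yet it exists. One has to show that some harmonic really radiates.

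On the homogeneous line, Segur and Kruskal \cite{SK} argued that such radiation is present but exponentially small in the amplitude. Rigorous results cover perturbations of the sine-Gordon family \cite{BMW,D} and odd solutions \cite{KMM}. The closest earlier work is that of Gomide, Guardia, Seara and Zeng \cite{GGSZ}. They expressed the obstruction on the line by a Stokes constant and excluded small single-bump breathers for generic odd analytic nonlinearities. For periodic media, pulses with small tails are constructed in \cite{DPS}, without a lower bound on the tails. Our aim is a non-existence theorem for the equation of \cite{M} itself. The nonlinearity is fixed, and only two real parameters are available.

\subsection{Statement of the problem}

Let $\Gamma$ be the necklace graph with links of length $L$ and pairs of semicircles of length $\pi$. For $\omega,\eps>0$ we consider
\begin{equation}\label{kg}
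\partial_t^2u=\partial_x^2u-(\omega^2+\eps^2)u+u^3
\end{equation}
on $\Gamma$, with Kirchhoff conditions at the vertices. As in \cite{M}, we work with functions that agree on the two semicircles of each ring. They are functions on $\R$, and the Kirchhoff Laplacian becomes $-H$, where
\[
H=-a^{-1}\partial_x\,a\,\partial_x,\qquad a=1\text{ on the links},\quad a=2\text{ on the rings}.
\]
Let $M\geq1$. An \emph{$M$-breather} is a continuous real-valued weak solution $u\not\equiv0$ of \eqref{kg} in this class, with period $2\pi/\omega$ in $t$, such that
\begin{equation}\label{size}
|u(t,x)|\leq M\eps\, e^{-\eps|x|/M}\qquad\text{for all }t,x\in\R .
\end{equation}
No symmetry in $t$ or $x$ is assumed, and $M$ may be arbitrarily large.

\subsection{The main theorem}

\begin{thm}\label{main}
For every $M\geq1$ there is an open and dense set $\mathcal U_M\subset(0,\infty)^2$ with the following property. For each compact subset of $\mathcal U_M$ there is $\eps_0>0$ such that \eqref{kg} has no $M$-breather if $(\omega,L)$ lies in this subset and $0<\eps<\eps_0$.
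\end{thm}

By scaling, one may instead fix the equation and vary both lengths. Intersecting over integer $M$ gives the following statement.

\begin{cor}
Fix $\alpha>0$. For a dense $G_\delta$ set of lengths of the links and the semicircles, and for every $M$, the equation $\partial_t^2u=\partial_x^2u-\alpha u+u^3$ has no $M$-breather of frequency $\sqrt{\alpha-\eps^2}$ once $\eps$ is small enough.
\end{cor}

\begin{rem}
The bound \eqref{size} describes the height and width of the pulses of \cite{M}, which exist for $(\omega,L)=(1/2,\pi)$ and all small $\eps$. By Theorem \ref{main}, every neighborhood of this point contains an open set in which no such pulse bifurcates. This is the sense in which we confirm the prediction of \cite{M}. We do not claim non-existence for every irrational $L/\pi$, see Section \ref{disc}.
\end{rem}

\subsection{Outline of the proof}

The $m$-th harmonic radiates at the quasi-momentum $\xi_*$ at which its frequency meets a spectral band. Its source has size roughly $e^{-\mathrm{const}\,\xi_*/\eps}$ there. On the line the radiated wave numbers are bounded away from zero, and the prefactor is not given by perturbation theory. On the graph, $\xi_*$ vanishes along curves in the parameter plane, and these curves become dense as $m\to\infty$. Next to such a curve we can compute the prefactor. It is a nonzero multiple of
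\begin{equation}\label{Sm}
S_m=\frac{(m+1)(m^2-3)}{4(m-2)} .
\end{equation}

To justify this we must control all harmonics with exponential precision. Infinitely many of them may have quasi-momenta much smaller than $\xi_*$, or lie arbitrarily close to band edges. The localization of a breather makes the corresponding poles of its Bloch transform removable. We continue the transform to a complex domain that widens away from $\pi\Z$ and use the maximum principle there. No Diophantine condition is needed.

The idea of reading off exponentially small tails from poles of a Fourier transform comes from the formal asymptotics of Akylas and Yang \cite{AY}; see \cite{HAY} for periodic potentials and \cite{PRG} for the related Borel transform method. Apart from elementary Floquet theory \cite{E}, the proof below is self-contained.

Section \ref{four} introduces the Fourier and Bloch representations. In Section \ref{spec} we choose the parameters and reduce Theorem \ref{main} to Proposition \ref{key}. Section \ref{pulse} shows that a small breather is a single pulse, and Section \ref{cont} contains the analytic continuation. The contradiction is reached in Section \ref{res}. Section \ref{disc} discusses the scope of the result. Two computations are deferred to the appendices.

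\section{Fourier modes and Bloch transform}\label{four}

Let $P=L+\pi$. Replacing $u,\omega,\eps$ by $Pu(Pt,Px)$, $P\omega$, $P\eps$ preserves \eqref{kg} and \eqref{size}. So we assume that $a$ has period $1$, with $a=1$ on $(0,l)$ and $a=2$ on $(l,1)$. The parameter is now $p=(\omega,l)\in(0,\infty)\times(0,1)$. It ranges over a compact set $\mathcal K$, and \emph{constants $C$ depend only on $M$ and $\mathcal K$}.

\subsection{The equations for the harmonics}

Write $u=\sum_j u_j(x)e^{ij\omega t}$ and $u^3=\sum_jf_j(x)e^{ij\omega t}$. Then $u_{-j}=\overline{u_j}$ and
\begin{equation}\label{modes}
(H-\lambda_j)u_j=f_j,\qquad \lambda_j=(j^2-1)\omega^2-\eps^2 .
\end{equation}
The coefficients of the power series
\[
U(Z)=\frac{Z}{1+Z^2/(8\omega^2)}=\sum_{j\text{ odd}}c_jZ^j,\qquad c_j=(-8\omega^2)^{-(j-1)/2},
\]
satisfy $(1-j^2)\omega^2c_j=(U^3)_j$. Put $z=u_1$ and $w_j=u_j-c_jz^j$ for odd $j\geq3$. Powers of $z$ satisfy the Kirchhoff conditions. Hence $(H-\lambda_j)w_j=g_j$, where
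\begin{equation}\label{nf}
g_j=f_j-(U^3)_jz^j-c_j\eps^2z^j-jc_jz^{j-1}Hz+j(j-1)c_jz^{j-2}(z')^2 .
\end{equation}

\subsection{The resolvent}

The trace of the monodromy matrix of $Hv=\lambda v$ is
\[
D(k^2)=\tfrac14\big(9\cos k-\cos((2l-1)k)\big).
\]
The monodromy matrix and its inverse add up to $D(\lambda)I$. By variation of constants, every solution of $(H-\lambda)v=g$ therefore satisfies
\begin{equation}\label{diff}
v(x+1)+v(x-1)-D(\lambda)v(x)=\int_{x-1}^{x+1}\mathcal G_\lambda(x,y)g(y)\,dy .
\end{equation}
The kernel is invariant under integer shifts of $(x,y)$, and $|\mathcal G_{\lambda_j}|\leq C/(1+|j|)$.

Given a center $x_0\in\R$, we use the Bloch transform
\[
\hat v(\xi)(y)=\sum_{n\in\Z}v(y+n)e^{-i\xi(y+n-x_0)} .
\]
It takes values in $L^\infty(\R/\Z)$, whose norm we write as $|\cdot|$. The function $|\hat v|$ is $2\pi$-periodic, and
\[
\widehat{vw}(\xi)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat v(\eta)\hat w(\xi-\eta)\,d\eta .
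\]
The operator $H$ becomes $H(\xi)=e^{-i\xi y}He^{i\xi y}$, and \eqref{diff} becomes
\begin{equation}\label{bloch}
(2\cos\xi-D(\lambda_j))\,\hat v(\xi)=T_j(\xi)\hat g(\xi),\qquad \|T_j(\xi)\|\leq\frac C{1+|j|}\quad(|\im\xi|\leq1),
\end{equation}
with $T_j$ entire.

Let $\bar a=\int_0^1a$ and $a_0=(\int_0^1a^{-1})^{-1}$, and put
\[
\mu=a_0/\bar a\in[8/9,1],\qquad \kappa=\eps/\sqrt\mu,\qquad \Pi\phi=\bar a^{-1}\int_0^1a\phi .
\]
Let $\chi$ be the periodic function with $\chi'=a_0/a-1$ and $\Pi\chi=0$. We have $D(-\eps^2)=2+\kappa^2+O(\kappa^4)$. For small $\xi$, the lowest eigenvalue of $H(\xi)$ is $\mu\xi^2+O(\xi^4)$, with eigenfunction $1+i\xi\chi+O(\xi^2)$. Consequently $R(\xi)=(H(\xi)+\eps^2)^{-1}$ satisfies
\begin{equation}\label{R}
R(\xi)=\frac{\Pi}{\mu(\xi^2+\kappa^2)}+O\Big(\frac1{|\xi|+\kappa}\Big),\qquad
R(\xi)1=\frac{1+i\xi\chi}{\mu(\xi^2+\kappa^2)}+O(1)
\end{equation}
for $|\re\xi|\leq\pi$ and $|\im\xi|\leq(2\kappa+|\re\xi|)/30$. In this region $|\xi^2+\kappa^2|$ is comparable to $(|\xi|+\kappa)^2$.

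\section{Spectral situation and choice of the resonant harmonic}\label{spec}

With $X=kl/2$ and $Y=k(1-l)/2$, the trace factorizes:
\begin{equation}\label{fact}
\begin{aligned}
2-D(k^2)&=2\cos^2X\cos^2Y\,(\tan X+2\tan Y)(2\tan X+\tan Y),\\
2+D(k^2)&=2\cos^2X\cos^2Y\,(1-2\tan X\tan Y)(2-\tan X\tan Y).
\end{aligned}
\end{equation}
Let $m\geq3$ be odd. We call $p_*=(\omega,l)$ \emph{resonant of order $m$} if
\begin{itemize}
\item[(a)] $\tan X=-2\tan Y\notin\{0,\infty\}$ for $k=\omega\sqrt{m^2-1}$, and
\item[(b)] $D((j^2-1)\omega^2)\neq\pm2$ for all integers $j\geq2$ with $j\ne m$.
\end{itemize}

By (a) and \eqref{fact}, $D(k^2)=2$ and $D'(k^2)\neq0$. Thus $k^2$ is a simple eigenvalue of $H(0)$. The adjacent band function $\Lambda$ is given by $D(\Lambda(\xi))=2\cos\xi$, so that
\begin{equation}\label{nu}
\Lambda(\xi)=k^2+\nu\xi^2+O(\xi^4),\qquad |\nu|=|D'(k^2)|^{-1}\geq 4k/5 .
\end{equation}
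The eigenfunction $\psi$ equals $\cos k(y-l/2)$ on $[0,l]$. In the scalar product $\langle\cdot,\cdot\rangle$ of $L^2((0,1),a\,dy)$ it is orthogonal to the constants. It follows that
\begin{equation}\label{coup}
\langle1,\psi\rangle=0,\qquad \langle a^{-2},\psi\rangle=\frac34\int_0^l\psi\,dy=\frac{3\sin X}{2k}\neq0 .
\end{equation}

\begin{lem}\label{dense}
For every $j_0$, the resonant points of order $m>j_0$ are dense.
\end{lem}

\begin{proof}
Use the coordinates $(x,y)=\frac\omega2(l,1-l)$ and put $n_j=\sqrt{j^2-1}$. By \eqref{fact}, the set where $D((j^2-1)\omega^2)=\pm2$ is a countable union of real-analytic graphs $x=x(y)$, defined for all $y\in\R$. Their slopes are $-2/(1+3\sin^2n_jy)$ or $-2/(1+3\cos^2n_jy)$. These functions have minimal period $\pi/n_j$. So two graphs that belong to different $j$ meet in a countable set.

The graphs given by $\tan n_mx=-2\tan n_my$ are translates of each other by multiples of $\pi/n_m$. For large $m$, one of them meets any given open set. All but countably many of its points satisfy (a) and (b).
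\end{proof}

\begin{prop}\label{key}
There is $j_0=j_0(M,\mathcal K)$ with the following property. Let $p_*$ be an interior point of $\mathcal K$ that is resonant of order $m>j_0$. Then there is no sequence of $M$-breathers with parameters $(p_n,\eps_n)\to(p_*,0)$ such that
\[
D(\lambda_m)=2\cos\xi_n,\qquad 0<\xi_n<\pi,\qquad \kappa_n\leq\xi_n^2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal U_M$ be the set of $p$ such that no $M$-breather exists for parameters in some neighborhood of $(p,0)$. This set is open, and the uniformity on compact subsets follows by a covering argument.

Suppose that $\mathcal U_M$ misses a closed ball $\mathcal K$. Choose $p_*$ in its interior by Lemma \ref{dense}. Since $D'(k^2)\ne0$, there are $p_n'\to p_*$ with $|D((m^2-1)\omega^2)|<2$. Each $(p_n',0)$ is a limit of parameters for which $M$-breathers exist. Choosing these close enough to $(p_n',0)$ gives a sequence excluded by Proposition \ref{key}.
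\end{proof}

In the rest of the proof we assume that such a sequence is given. We take $n$ large, pass to subsequences freely, and drop the index, writing $\xi_*=\xi_n\to0$. \emph{Constants $C_*$ may also depend on $p_*$ and $m$.} We only require of $j_0$ that $j_0\geq3$, that $|\nu|>8$ in \eqref{nu}, and that finitely many expressions $C/j_0$ are small. Hence $j_0$ is independent of $p_*$. By (b) there is $\delta>0$ with
\begin{equation}\label{nonedge}
|2\cos\xi-D(\lambda_j)|\geq\delta\qquad\text{if }\dist(\xi,\pi\Z)\leq2\delta,\quad |j|\leq m+2,\quad |j|\neq1,m .
\end{equation}

\section{Reduction to a single pulse}\label{pulse}

Put $\beta=\eps/M$ and $[v]=\sup_xe^{\beta|x|/2}|v(x)|$.

\begin{lem}\label{real}
If $(H-\lambda_j)v=g$ and $v=O(e^{-\beta|x|})$, then
\[
[v]\leq\frac{C}{(1+|j|)\eps}\int e^{\beta|x|}|g|\,dx .
\]
For $|j|\leq j_0$, $|j|\neq1$, the factor in front of the integral can be replaced by $C_*$.
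\end{lem}

\begin{proof}
Write $D(\lambda_j)=2\cos\xi_0$ and $\gamma=|\im\xi_0|$, and let $G$ be the right-hand side of \eqref{diff}. Suppose $\gamma\leq3\beta/4$. Then $v$ decays faster than any nonzero solution of the homogeneous difference equation, so
\[
v(x)=\sum_{n\geq1}\frac{\sin n\xi_0}{\sin\xi_0}\,G(x\pm n),\qquad
\Big|\frac{\sin n\xi_0}{\sin\xi_0}\Big|\leq ne^{\gamma n}\leq C\eps^{-1}e^{\beta n}.
\]
We use the sign of $x$ in this formula. If $\gamma>3\beta/4$, we use the decaying Green's function instead, whose modulus is $e^{-\gamma|n|}/(2\sinh\gamma)$. Under \eqref{nonedge} the factors $1/|\sin\xi_0|$ and $1/\sinh\gamma$ are bounded by $C_*$.
\end{proof}

Define
\[
Q(x)=A_0\,\kappa\sech(\kappa(x-x_0)),\qquad A_0=\sqrt{2\mu/3},
\]
so that $\mu(-Q''+\kappa^2Q)=3Q^3$.

\begin{lem}\label{one}
The even harmonics vanish, and $\sum_{|j|\geq3}[u_j]\leq C_*\eps^3$. After a shift in time, there is $x_0=O(1/\eps)$ such that
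\begin{equation}\label{side}
[u_1-Q]=o(\eps),\qquad \int a\im u_1\,dx=0,\qquad \int a\,(x-x_0)\re u_1\,dx=0 .
\end{equation}
\end{lem}

\begin{proof}
Bessel's inequality gives $\sum_j|f_j(x)|/(1+|j|)\leq C\eps^3e^{-3\beta|x|}$. By Lemma \ref{real}, $\Sigma:=\sum_j[u_j]\leq C\eps$. We can therefore expand $f_j$ into monomials $u_{j_1}u_{j_2}u_{j_3}$ with $j_1+j_2+j_3=j$, and
\[
\int e^{\beta|x|}|u_{j_1}u_{j_2}u_{j_3}|\,dx\leq C\eps^{-1}[u_{j_1}][u_{j_2}][u_{j_3}].
\]
In particular $\Sigma\leq C\eps^{-2}\Sigma^3$. Since $u\not\equiv0$, this gives $\Sigma\geq\eps/C$.

For even $j$, each monomial has an even index. So the sum $E$ of the $[u_j]$ over even $j$ satisfies $E\leq(C/j_0+C_*\eps)E$, and $E=0$. Let $\Sigma'=\sum_{|j|\geq3}[u_j]$. In the same way,
\[
\sum_{|j|\geq5}[u_j]\leq(C/j_0+C_*\eps)\Sigma' .
\]
From \eqref{modes} we get $|Hz|\leq C\eps^3e^{-\beta|x|}$, and by integration $|z'|\leq C\eps^2e^{-\beta|x|}$. Then \eqref{nf} and Lemma \ref{real} give $[w_3]\leq C_*(\eps\Sigma'+\eps^4)$. As $[c_3z^3]\leq C\eps^3$, we conclude that $\Sigma'\leq C_*\eps^3$.

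The functions $A(X)=\kappa^{-1}z(X/\kappa)$ and $B(X)=\kappa^{-2}(az')(X/\kappa)$ are uniformly Lipschitz and decay exponentially, uniformly along the sequence. They satisfy
\[
A'=B/a,\qquad B'=a(\mu A-3|A|^2A+o(1)),\qquad a=a(X/\kappa).
\]
A subsequence converges uniformly. The limit of $A$ solves $\mu(-A''+A)=3|A|^2A$, and it is nonzero because $\Sigma\geq\eps/C$. Hence it equals $A_0e^{i\phi}\sech(X-X_0)$. We shift time so that $\int au_1\,dx>0$, and define $x_0$ by the last condition in \eqref{side}. Then $\phi=0$ and $\kappa x_0\to X_0$.
\end{proof}

We use this $x_0$ in the Bloch transform, and we write
\[
q=Q+\chi Q',\qquad r=u-2q\cos\omega t .
\]
Thus $r_{\pm1}=u_{\pm1}-q$, and $r_j=u_j$ for the other $j$.

\section{Continuation in the quasi-momentum}\label{cont}

\subsection{Domains and weights}

Let $\sigma=\pi/(2\kappa)$, $h_0=4/\sigma$ and $\theta=1/(30M)$. For $h_0\leq h\leq1$ and $s=\dist(\re\xi,2\pi\Z)\in[0,\pi]$ define
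\[
\rho=\kappa+\min(s,h),\qquad \tau=\kappa+\pi-s,\qquad d=\min(\rho,\tau),
\]
\[
W=W_h=e^{-(\sigma-4/h)s}\Big(1+\frac sh\Big)^{-3/2}\Big(1+\frac h\tau\Big)^3 .
\]
Note that $\kappa\leq d\leq\rho\leq2h$. The last factor of $W$ leaves room for the band edges at $\xi=\pi$. We need the three nested domains
\[
\Omega=\{|\im\xi|<\theta d\},\quad \Omega'=\{|\im\xi|<\theta(d+\kappa/2)\},\quad \Omega^+=\{|\im\xi|<\theta(d+\kappa)\}.
\]
If $[v]<\infty$, then $\hat v$ is holomorphic for $|\im\xi|<\beta/2$. We put
\[
\|v\|_i=\sup_\Omega\frac{|\hat v|}{\rho^iW}
\]
if $\hat v$ continues holomorphically to $\Omega$, and $\|v\|_i=\infty$ otherwise. The norm $\|v\|_i'$ is defined in the same way with $\Omega'$.

Let $\F v(\xi)=\int v(x)e^{-i\xi(x-x_0)}dx$. Then
\begin{equation}\label{FQ}
\F Q=\frac{\pi A_0}{\cosh\sigma\xi},\qquad \F(Q^2)=\frac{\pi A_0^2\,\xi}{\sinh\sigma\xi}.
\end{equation}
Give $Q$ the weight $1$ and $Q'$ the weight $2$. By the equation for $Q$, a monomial $V$ in $Q,Q'$ of weight $N$ is a combination of derivatives of $Q$ and $Q^2$. So $|\F V|\lesssim(|\xi|+\kappa)^{N-1}e^{-\sigma|\re\xi|}$ on $\Omega^+$. By Poisson summation, $\hat V-\F V=O(e^{-\sigma(2\pi-s)})$ for $|\re\xi|\leq\pi$. The factor $e^{4s/h}$ in $W$ absorbs powers of $s/h$. Hence, on $\Omega^+\cap\{|\re\xi|\le\pi\}$,
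\begin{equation}\label{expl}
|\hat V|\lesssim\rho^{N-1}e^{-s/h}W,\qquad |\hat V-\F V|\lesssim\rho^{N'}W\quad\text{for every }N'.
\end{equation}
The implied constants depend only on $N$ and $N'$.

\subsection{Products and division}

\begin{lem}\label{prod}
Let $i_1,i_2,i_3\in\{0,1,2\}$ and $\|v_k\|_{i_k}\leq1$. The transforms of $v_1v_2$ and $v_1v_2v_3$ are holomorphic in $\Omega^+$, and there
\[
|\widehat{v_1v_2}|\leq Cd\rho^{i_1+i_2}W,\qquad |\widehat{v_1v_2v_3}|\leq Cd^2\rho^{i_1+i_2+i_3}W .
\]
\end{lem}

\begin{proof}
The function $d-\kappa=\min(\dist(\re\xi,\pi\Z),h)$ is subadditive, so $d(\xi)+\kappa\leq d(\eta)+d(\xi-\eta)$. For $\xi\in\Omega^+$, deform the convolution integral to the path
\begin{equation}\label{path}
\eta(t)=t+i\,\frac{d(t)\im\xi}{d(t)+d(\xi-t)},\qquad -\pi\le t\le\pi .
\end{equation}
On it both $\eta$ and $\xi-\eta$ lie in $\Omega$, and $|\eta'|\leq1+\theta$. This gives the continuation. The weights depend only on real parts, so the bounds follow from Lemma \ref{conv}.
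\end{proof}

Call $\Phi=e^{-\sigma s}\tilde\Phi(s)$ \emph{admissible} if $\tilde\Phi(s')\leq C\tilde\Phi(s)$ whenever $|s'-s|\leq d(s)/2$. Positive combinations of $d^2W$, $d^2\rho^2W$ and $\rho^2e^{-s/h}W$ are admissible.

\begin{lem}\label{div}
Let $(H-\lambda_j)v=g$ with $[v],[g]<\infty$. Assume that $\hat g$ is holomorphic in $\Omega^+$ with $|\hat g|\leq\Phi$, where $\Phi$ is admissible. Then $\hat v$ is holomorphic in $\Omega^+$, and
\[
|\hat v|\leq\frac{C\,\Phi}{(1+|j|)\,d^2}\qquad\text{on }\Omega'.
\]
If $3\leq|j|\leq j_0$ and $h\leq\delta$, then also $|\hat v|\leq C_*\Phi$ where $\min(s,\pi-s)\leq\delta$, and $|\hat v|\leq C_*\Phi/h$ on the rest of $\Omega'$.
\end{lem}

\begin{proof}
The zero set of $2\cos\xi-D(\lambda_j)$ has the form $\mathcal Z=\pm\xi_0+2\pi\Z$. It lies on the real axis or on the lines $\re\xi\in\pi\Z$. The zeros in $\Omega^+$ thus satisfy $|\im\xi|<2\theta\kappa<\beta/2$, and $\hat v$ is holomorphic at these points. So \eqref{bloch} continues $\hat v$ to $\Omega^+$. Moreover,
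\[
|2\cos\xi-2\cos\xi_0|=4\,\big|\sin\tfrac{\xi+\xi_0}2\,\sin\tfrac{\xi-\xi_0}2\big|\geq C^{-1}\dist(\xi,\mathcal Z)^2 .
\]
This proves the first bound at all points with $\dist(\xi,\mathcal Z)\geq\theta d/100$.

At any other point $\xi\in\Omega'$, either $|\im\xi|<\theta d/100$ or $d\leq2\kappa$. In both cases the disc of radius $\theta d/10$ about $\xi$ lies in $\Omega^+$. At most two zeros are nearby, so this disc contains a concentric circle at distance at least $\theta d/100$ from $\mathcal Z$. Assume, by symmetry and periodicity, that $0\leq\re\xi\leq\pi$, and apply the maximum principle to $e^{\sigma\xi}\hat v$ in that circle. If the disc meets $\re\xi\in\pi\Z$, its radius is at most $\kappa$. So $|e^{\sigma\xi}|$ is comparable to $e^{\sigma s}$ on the disc in all cases, and the first bound follows.

For $3\leq|j|\leq j_0$ we use \eqref{nonedge} near $\pi\Z$. Elsewhere $d\geq h$ and the divisor is at least $C_*^{-1}\min(1,\dist(\xi,\mathcal Z))$, so the same argument loses only one power of $h$.
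\end{proof}

\subsection{The linearization at the pulse}

Let $F=Q^2/A_0^2$. For $b\in\{2,6\}$ and $|\re\xi|\leq\pi$ define
\[
\mathcal L_bv(\xi)=\hat v(\xi)-\mathbf 1_{s\leq1}\,\frac{b}{\xi^2+\kappa^2}\,\Pi\widehat{Fv}(\xi),
\]
and put $\iota_2(v)=\kappa^{-2}|\Pi\hat v(0)|$, $\iota_6(v)=\kappa^{-1}|\partial_\xi\Pi\hat v(0)|$.

\begin{lem}\label{lin}
For small $\kappa$, all $h\in[h_0,1]$ and all $v$ with $\|v\|_2<\infty$,
\[
\|v\|_2\leq C\Big(\sup_{\Omega,\ |\re\xi|\le\pi}\frac{|\mathcal L_bv|}{\rho^2W}+\iota_b(v)\Big).
\]
\end{lem}

\begin{proof}
Let $\|v\|_2=1$ and $V=\rho^2W$, regarded as an even $2\pi$-periodic function. We have
\[
\widehat{Fv}(\xi)=\frac1{2\pi}\int_\R\F F(\eta)\,\hat v(\xi-\eta)\,d\eta ,
\]
and we move the path as in \eqref{path}. On the path, \eqref{FQ} gives $|\F F|\leq2\pi(1+\theta)(|t|+C\kappa)e^{-\sigma|t|}$. For $\xi\in\Omega$ with $\kappa\leq\re\xi=s\leq1$ we obtain
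\[
|\widehat{Fv}(\xi)|\leq(1+\theta)^2\int_\R(|t|+C\kappa)e^{-\sigma|t|}V(s-t)\,dt .
\]
The function $e^{\sigma s}V(s)/(\kappa+s)^2$ is nondecreasing on $[0,\pi]$. So the interval $0\leq t\leq s$ contributes at most $(s^2/12+C\kappa s)V(s)$ to the integral. For the other $t$ we use
\[
V(s')\leq C(1+|s'-s|/\kappa)^7e^{\sigma(s-s')_+}V(s),\qquad s,s'\in[0,\pi].
\]
This bounds the contribution of $t<0$ by $C\kappa^2V(s)$. Applied with base point $0$, it bounds that of $t>s$ by $C\kappa se^{-\sigma s}V(0)\leq C\kappa sV(s)$. Negative $\re\xi$ is treated in the same way. Since $b/12\leq1/2$ and $\theta\leq1/30$, there is a constant $K$ such that
\begin{equation}\label{34}
|\hat v-\mathcal L_bv|\leq\tfrac34V\qquad\text{on }\Omega\cap\{s\geq K\kappa\}.
\end{equation}

Suppose that the lemma fails. Then there is a sequence with $\kappa\to0$ and $\|v\|_2=1$ along which the bracket on the right tends to zero. We may assume that $h/\kappa$ converges in $[8/\pi,\infty]$. The functions $\kappa^{-2}\Pi\hat v(\kappa\zeta)$ are locally bounded near the real axis and polynomially bounded on it. Any limit is the Fourier transform of a tempered solution of
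\[
-Y''+Y=b\sech^2(X)\,Y .
\]
Such a solution is a multiple of $\sech$ if $b=2$, and of $\sech'$ if $b=6$. As $\iota_b(v)\to0$, it is zero.

By Lemma \ref{prod}, $\kappa^{-4}\Pi\widehat{Fv}(\kappa\zeta)$ is locally bounded in $\kappa^{-1}\Omega^+$, and it tends to zero on the real axis. By Vitali's theorem it tends to zero uniformly for $\kappa\zeta\in\Omega\cap\{s\leq K\kappa\}$. Together with \eqref{34} this gives $\|v\|_2\leq3/4+o(1)$, a contradiction.
\end{proof}

\subsection{The a priori estimate}

Put $\|r\|=\sum_j\|r_j\|_2$ and $\|r\|'=\sum_j\|r_j\|_2'$.

\begin{prop}\label{apriori}
There is $h_1>0$, independent of $n$, such that $\|r\|\leq C_*$ for all $h\in[h_0,h_1]$.
\end{prop}

\begin{proof}
We first assume $h\le\delta$ and $h^2\|r\|\leq\delta_0$, where $\delta_0\leq1$ will be chosen below.

\emph{Higher harmonics.} The terms of $u^3$ that contain $r$ have transforms bounded by $C\|r\|d^2\rho^2W$, in the sense of the sum over $j$. This follows from Lemma \ref{prod} and $\|q\|_0\leq C$. The only other source with $|j|\geq3$ is $q^3$, for $j=\pm3$, and \eqref{expl} applies to it. Lemma \ref{div} gives
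\begin{equation}\label{high}
\sum_{|j|\geq3}\|r_j\|_2'\leq C_*+(C/j_0+C_*h)\|r\| .
\end{equation}

\emph{First harmonic.} We have $\hat r_1=R\hat f_1-\hat q$, where
\[
f_1=3q^3+3q^2(2r_1+r_{-1}+r_3)+\text{terms of degree two and three in }r .
\]
Further, $3q^3=3Q^3+\chi(3Q^3)'$ up to monomials of weight at least $5$ with bounded periodic coefficients. Use $\F(3Q^3)=\mu(\xi^2+\kappa^2)\F Q$, $\Pi\chi=0$, \eqref{R} and \eqref{expl}. They yield
\[
|R\,\widehat{3q^3}-\hat q|\leq C\rho^2W .
\]
The terms of degree two and three in $r$ contribute at most $C\delta_0\|r\|\rho^2W$. In the linear terms we replace $q$ by $Q$, and $R$ by the first term in \eqref{R} for $s\leq1$ and by $0$ for $s>1$. The error is at most $Ch\|r\|\rho^2W$.

The equation for $r_{-1}$ is the complex conjugate. Put $r^\pm=r_1\pm r_{-1}$ and note that $9Q^2=6\mu F$. We obtain on $\Omega'$
\begin{equation}\label{first}
|\mathcal L_6r^+|+|\mathcal L_2r^-|\leq C\big(1+\|r_3\|_2+(h+\delta_0)\|r\|\big)\rho^2W .
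\end{equation}
By \eqref{side}, $\iota_2(r^-)=0$ and $\iota_6(r^+)=2\iota_6(q)$. The latter tends to zero by \eqref{expl} and Cauchy's estimate, because $\F Q$ is even and $\Pi\chi=0$.

Lemma \ref{lin}, \eqref{high} and \eqref{first} now give
\[
\|r\|\leq C_*+(C/j_0+C\delta_0+C_*h)\|r\| .
\]
We take $j_0$ large, $\delta_0$ small and then $h\le h_1$ small, and get $\|r\|\leq C_*$. Insert this in \eqref{high} and \eqref{first}, and use Lemma \ref{prod} for $Fr^\pm$. We have shown
\begin{equation}\label{impl}
h\leq h_1,\quad h^2\|r\|\leq\delta_0\quad\Longrightarrow\quad\|r\|'\leq K_* ,
\end{equation}
with $K_*$ independent of $n$ and $h$. We decrease $h_1$ so that $2K_*h_1^2\leq\delta_0$.

\emph{Induction on $h$.} For $h=h_0$, the weights $\rho$ and $W$ are comparable to $\kappa$ and $(1+s/\kappa)^{-3/2}$. Also $\Omega\subset\{|\im\xi|\leq\beta/4\}$, where $|\hat v|\leq C_*[v]/\eps$. Lemma \ref{one} gives
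\[
\sum_{|j|\geq3}|\hat r_j|=O(\kappa^2),\qquad \hat r_{\pm1}=o(1),
\]
with the suprema over $\Omega$ summable in $j$. By \eqref{R}, we also have $|\hat r_{\pm1}|\leq C_*(1+s/\kappa)^{-2}$. Hence $h_0^2\|r\|\to0$, and the hypothesis of \eqref{impl} holds at $h_0$.

For fixed $n$ there is a step size $\Delta>0$ with the following property. If $0\leq\tilde h-h\leq\Delta$, then the domain $\Omega$ for $\tilde h$ lies in the domain $\Omega'$ for $h$, and $\rho^2W$ changes by at most a factor $2$. So \eqref{impl} at $h$ gives $\|r\|\leq2K_*$ at $\tilde h$, and the hypothesis of \eqref{impl} holds again. We reach any $h\leq h_1$ in finitely many steps.
\end{proof}

\section{Analysis of the resonant harmonic}\label{res}

From now on $h=\xi_*$. Thus $h\to0$ and $\eps\leq\kappa\leq h^2$.

\subsection{Orders of the harmonics}

We write $v=\Or_N$, and say that $v$ has order $N$, if $\|v\|_0\leq C_*h^{N-1}$. By Lemma \ref{prod}, orders add under multiplication.

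\begin{lem}\label{orders}
We have
\[
z=Q+\Or_2,\qquad z'=(a_0/a)Q'+\Or_3,\qquad Hz=3Q^3+\Or_4 .
\]
Moreover, $w_j=\Or_{j+2}$ for $3\leq j\leq m-2$, and
\[
w_m=\Or_m,\qquad \sum_{j>m}\|u_j\|_0\leq C_*h^{m-1},\qquad u_{m+2}=\Or_{m+2}.
\]
\end{lem}

\begin{proof}
The formulas for $z$ and for $Hz=f_1-\eps^2z$ follow from Proposition \ref{apriori}. Let $v=az'-a_0Q'$. Then $v'=-aHz-a_0Q''=\Or_3$ and $v/a=r_1'+\chi Q''$. Integration over one period gives
\[
\frac{v(x)}{a_0}=r_1(x+1)-r_1(x)+\int_x^{x+1}\chi Q''\,dy-\int_x^{x+1}\frac1{a(y)}\int_x^yv'(y')\,dy'\,dy .
\]
The operations on the right act on Bloch transforms as bounded holomorphic multipliers. So $v=\Or_3$.

For the other claims we use two rules. In both, $v$ is $u_j$ or $w_j$, and $g=(H-\lambda_j)v$.

(i) If $3\leq j\leq m+2$ and $j\neq m$, then $\|v\|_0\leq C_*(\|g\|_0+h^{m+1})$. For $s\leq\delta$ this follows from \eqref{bloch} and \eqref{nonedge}. For $s\geq\delta$, Proposition \ref{apriori} at $h_1$ gives $|\hat v|\leq C_*W_{h_1}\leq C_*h^{m+1}W_h$.

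(ii) If $j\geq m$ and $|\hat g|\leq Bd^2W$ on $\Omega^+$, then $\|v\|_0\leq CB/m$, by Lemma \ref{div}. For a product of at least three factors with total order $N$, one can take $B=C_*h^{N-3}$.

Let $\Sigma_N=\sum_{|j|\geq N}\|u_j\|_0$. Then $\Sigma_1\leq C$. We show $\Sigma_N\leq C_*h^{N-1}$ for odd $N\leq m-2$ by induction. Consider the monomials in the $f_j$ with $|j|\geq N$. Those with an index of modulus at least $N$ are bounded in total by $C\Sigma_Nd^2W$. The finitely many others have order at least $|j|$. The two rules give
\[
\Sigma_N\leq C_*(h^{N-1}+h^2\Sigma_N)+C\Sigma_N/m+C_*h^{m-3},
\]
and the claim follows because $m>j_0$.

Next, let $3\leq j\leq m-2$. After the cancellation in \eqref{nf}, each monomial with positive indices contains a factor $w_i$ with $i<j$. A monomial with a negative index has $|j_1|+|j_2|+|j_3|\geq j+2$. By induction on $j$ we get $g_j=\Or_{j+2}$, and rule (i) gives $w_j=\Or_{j+2}$.

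Finally, let $\Sigma^*=\|w_m\|_0+\sum_{j>m}\|u_j\|_0$, and write $u_m=c_mz^m+w_m$ in all monomials. In $g_m$ and in the $f_j$ with $j>m$, the terms containing $w_m$, $\overline{w_m}$ or some $u_i$ with $|i|>m$ are bounded in total by $C\Sigma^*d^2W$. The finitely many others have order at least $m+2$. Rule (ii) gives $\Sigma^*\leq C\Sigma^*/m+C_*h^{m-1}$, which bounds $\Sigma^*$. It follows that $f_{m+2}=\Or_{m+2}$, and rule (i) gives $u_{m+2}=\Or_{m+2}$.
\end{proof}

We insert Lemma \ref{orders} in \eqref{nf}. For odd $3\leq j\leq m$ the result is
\begin{equation}\label{gj}
\begin{aligned}
g_j={}&j(j-1)c_j\,\frac{a_0^2}{a^2}\,Q^{j-2}(Q')^2+3\sum_{3\leq i<j}(U^2)_{j-i}\,Q^{j-i}w_i\\
&+\mathrm{const}\cdot Q^{j+2}+6\,\delta_{jm}\,Q^2w_m+\Or_{j+3},
\end{aligned}
\end{equation}
where the sum runs over odd $i$. The terms in the second line come from $z^{j-1}Hz$ and from the monomials with $|j_1|+|j_2|+|j_3|=j+2$. In these monomials one index is $-1$ and the other two are positive.

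All monomials with $|j_1|+|j_2|+|j_3|\geq j+4$ have order at least $j+4$. For $j=m$ this uses $u_{m+2}=\Or_{m+2}$. It also uses that an index of modulus at least $m+4$ cannot be combined with two indices $\pm1$ to give $m$.

\subsection{The limit equation}

For $v=\Or_N$ and $\zeta>0$ we consider the rescaled transform $h^{1-N}e^{\sigma h\zeta}\hat v(h\zeta)$. It is bounded for bounded $\zeta$, and it is holomorphic and locally bounded in a fixed complex neighborhood of $(0,\infty)$. By Montel's theorem we may assume that the limits
\[
G_j(\zeta)=\lim h^{-j-1}e^{\sigma h\zeta}\langle\hat w_j(h\zeta),\psi\rangle\quad(j<m),\qquad
G(\zeta)=\lim h^{1-m}e^{\sigma h\zeta}\langle\hat w_m(h\zeta),\psi\rangle
\]
exist, locally uniformly. They are bounded near $\zeta=0$.

In the convolution integral for a product at $\xi=h\zeta$, the integrand carries an additional factor $e^{-\dist(\eta,[0,\xi])/(C\kappa)}$ outside $[0,\xi]$. Since $\kappa/h\to0$, only $[0,\xi]$ contributes in the limit. So products turn into convolutions $\frac1{2\pi}\int_0^\zeta$.

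From now on $\omega,\mu,a,a_0,A_0$ denote the values at $p_*$. By \eqref{FQ} and \eqref{expl}, the rescaled transforms of $Q$ and $Q'$ converge to $2\pi A_0$ and $2\pi iA_0\zeta$. Hence those of $Q^k$ and $Q^{j-2}(Q')^2$ converge to
\[
2\pi A_0^k\frac{\zeta^{k-1}}{(k-1)!}\qquad\text{and}\qquad -2\pi A_0^j\frac{\zeta^{j+1}}{(j+1)!}.
\]
These limits are constant in $y$. We put
\[
E_j(\zeta)=-2\pi A_0^j\,a_0^2\,\langle a^{-2},\psi\rangle\,\frac{\zeta^{j+1}}{(j+1)!},
\]
which is nonzero by \eqref{coup}. Multiplication by $Q^{j-i}$ transforms $E_i$ into $E_j$.

For the parameters $p_n$ and real $\xi$ near $0$, the operator $H(\xi)$ has a simple eigenvalue $\Lambda_n(\xi)$ near $k^2$, with $\Lambda_n(h)=\lambda_m$. Choose eigenfunctions $\psi_{n,\xi}$ that tend to $\psi$ as $n\to\infty$ and $\xi\to0$. By self-adjointness,
\[
(\Lambda_n(\xi)-\lambda_j)\langle\hat w_j(\xi),\psi_{n,\xi}\rangle=\langle\hat g_j(\xi),\psi_{n,\xi}\rangle .
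\]
We put $\xi=h\zeta$, insert \eqref{gj} and pass to the limit. The term $Q^{j+2}$ drops out because $\langle1,\psi\rangle=0$.

For $j<m$ we have $\Lambda_n(\xi)-\lambda_j\to(m^2-j^2)\omega^2$. Since
\[
3(U^2)_{j-i}=-12\,\omega^2(j-i)\,c_j/c_i,
\]
induction gives $G_j=\omega^{-2}c_jb_jE_j$, where the numbers $b_j$ solve
\begin{equation}\label{rec}
(m^2-j^2)b_j+12\sum_{3\le i<j}(j-i)b_i=j(j-1),\qquad j=3,5,\dots,m-2 .
\end{equation}

For $j=m$ we have $h^{-2}(\Lambda_n(h\zeta)-\lambda_m)\to\nu(\zeta^2-1)$. Using $6A_0^2=4\mu$, we arrive at
\begin{equation}\label{limit}
\nu(\zeta^2-1)\,G(\zeta)=4\mu\int_0^\zeta(\zeta-\eta)G(\eta)\,d\eta+B\zeta^{m+1},\qquad\zeta>0,
\end{equation}
with
\[
B=c_mE_m(1)\Big(m(m-1)-12\sum_{3\le i<m}(m-i)b_i\Big).
\]
By Lemma \ref{coef}, the bracket equals the number $S_m$ from \eqref{Sm}. Thus $B\neq0$.

\subsection{Proof of Proposition \ref{key}}

The function $G$ is bounded on $(0,1]$. Let
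\[
I=\int_0^1(1-\eta)|G(\eta)|\,d\eta .
\]
Equation \eqref{limit} at $\zeta=1$ gives $|B|\leq4I$. For $0<\zeta<1$ it gives
\[
|\nu|(1-\zeta)|G(\zeta)|\leq4I+|B|\leq8I .
\]
Integrating, we find $|\nu|I\leq8I$. Since $|\nu|>8$, it follows that $I=0$ and hence $B=0$. This contradiction proves Proposition \ref{key} and completes the proof of Theorem \ref{main}.\qed

\section{Discussion}\label{disc}

The obstruction comes from the branching of the graph. The slope of the pulse on a ring is half its slope on a link. This produces the factor $a^{-2}$ in \eqref{gj}, and by \eqref{coup} it couples to the Bloch wave of the $m$-th harmonic. On the homogeneous line this factor is constant and the coupling vanishes.

Several questions remain open. The set $\mathcal U_M$ contains a one-sided neighborhood of every resonant point of high order, but we have no lower bound for the width of these neighborhoods. In particular, we do not show that $\mathcal U_M$ has full measure. That would require estimates in Section \ref{res} that are uniform in $m$. The theorem also says nothing about large breathers, about breathers near other band edges, or about solutions with tails that decay more slowly than \eqref{size} allows.

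\begin{rem}
A function that is antisymmetric on one ring and zero elsewhere solves the equation on $\Gamma$ if it solves the Dirichlet problem on a semicircle. Such solutions do not interact with the links. They are excluded here, as in \cite{M}, by the symmetry assumption.
\end{rem}

\appendix

\section{A convolution inequality}

\begin{lem}\label{conv}
For $0\leq i,k\leq4$ and $n\in\{0,1\}$, the convolution on $\R/2\pi\Z$ satisfies
\[
(d^n\rho^iW)*(\rho^kW)\leq Cd^{\,n+1}\rho^{i+k}W,
\]
uniformly for small $\kappa$ and $h\in[h_0,1]$.
\end{lem}

\begin{proof}
Let $s=s(\xi)$, and let $s_1\leq s_2$ be the values $s(\eta)$ and $s(\xi-\eta)$ in increasing order. Then $e:=s_1+s_2-s\geq0$ and $s_2\geq s/2$. Functions without an argument are evaluated at $s$.

If $h\leq2h_0$, then $\rho$ and $d$ are comparable to $\kappa$, and $1+h/\tau$ is comparable to $1$. The claim follows from $W(s_1)W(s_2)\leq C(1+s_1/h)^{-3/2}W$.

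Let $h\geq2h_0$. Then $\sigma-4/h\geq\sigma/2$, and the exponentials give a factor $\exp(-\sigma e/2)$. It absorbs any power of $1+e/\kappa$. If $s_1\geq3\pi/4$, then $s\leq\pi/2$ and $e\geq\pi$, so this region is negligible. Otherwise $1+h/\tau(s_1)\leq C$. We have
\[
\rho(s_1)\leq\rho(s_2)\leq(1+e/\kappa)\rho,\qquad \frac{\tau+s_1}{1+e/\kappa}\leq\tau(s_2)\leq\tau+s_1 .
\]
Also $d(s_1)$ and $d(s_2)$ are at most $(1+e/\kappa)\min(\rho,\tau+s_1)$. So the integrand, divided by $\rho^{i+k}W$, is at most
\[
C\exp(-\sigma e/4)\,\Big(1+\frac{s_1}h\Big)^{-3/2}\min(\rho,\tau+s_1)^n\,\frac{(1+h/(\tau+s_1))^3}{(1+h/\tau)^3}.
\]

If $\tau\geq h$, then $d\geq\rho/2$ and the last quotient is at most $1$. Since $e\geq2s_1-s$, the integral over $s_1$ is at most $C\rho^n\min(h,s+\kappa)\leq Cd^{\,n+1}$.

If $\tau<h$, then $d=\tau$ and the last quotient is at most $C\tau^3(\tau+s_1)^{-3}+C(\tau/h)^3$. The integral is at most $C\tau^{n+1}+C(\tau/h)^3h^{n+1}\leq Cd^{\,n+1}$.
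\end{proof}

\section{The radiation coefficient}

\begin{lem}\label{coef}
The solution of \eqref{rec} satisfies $m(m-1)-12\sum_{3\le i<m}(m-i)b_i=S_m$.
\end{lem}

\begin{proof}
All indices are odd. Put $\gamma_j=-6j/((m-1)(m-2))$. These are the coefficients of a Jost solution for the P\"oschl-Teller potential $3U^2$, but we only need the following identity. From
\[
\sum_{i<j<m}(j-i)j=\tfrac1{12}(m-i)(m-i-2)(2m+i-2)
\]
one obtains
\[
(m^2-i^2)\gamma_i+12\sum_{i<j<m}(j-i)\gamma_j=-12(m-i).
\]
Multiplying \eqref{rec} by $\gamma_j$ and summing therefore gives
\[
-12\sum_{3\le i<m}(m-i)b_i=\sum_{1\le j<m}j(j-1)\gamma_j .
\]
Now use
\[
\sum_{1\le j<m}j^2=\tfrac16m(m-1)(m-2),\qquad \sum_{1\le j<m}j^3=\tfrac18(m-1)^2(m^2-2m-1).
\]
The expression in the lemma becomes
\[
m^2-\frac{3(m-1)(m^2-2m-1)}{4(m-2)}=\frac{(m+1)(m^2-3)}{4(m-2)} .\qedhere
\]
\end{proof}

\end{document}
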